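\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\mc}{\textsc{Matching Cut}}
\newcommand{\minmc}{\textsc{Minimum Matching Cut}}
\newcommand{\maxmc}{\textsc{Maximum Matching Cut}}
\newcommand{\twosat}{\textsc{2-Sat}}
\newcommand{\cl}{\mathrm{cl}}

\tikzset{
  rvertex/.style={circle,inner sep=0pt,minimum size=2mm,fill=red!80!black},
  bvertex/.style={circle,inner sep=0pt,minimum size=2mm,fill=blue!45},
  gedge/.style={thick,draw=gray},
  tedge/.style={ultra thick,draw=black}
}

\title{Minimum Matching Cuts in $P_8$-free Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
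\maketitle

\begin{abstract}
An edge cut whose edges are pairwise disjoint is called a matching cut, and
\minmc{} is the problem of finding a smallest one. Lucke, Marchand and Olbrich
proved that this problem can be solved in polynomial time on $P_8$-free graphs.
We give a short and elementary proof of their theorem. We show that in such a
graph, one side of a minimum matching cut can be recovered from at most ten of
its vertices and their neighbours across the cut, up to an independent set of
vertices of degree at most~$2$. The remaining choices form an instance of
\twosat. The proof uses neither a domination theorem nor recursion, and the same
algorithm works for $(sP_2+P_8)$-free graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Split the vertices of a graph into two non-empty sets. The edges between these
sets form an \emph{edge cut}, and they form a \emph{matching cut} if no two of
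them share a vertex. The problem \mc{} asks whether a graph has a matching cut.
In \minmc{} and \maxmc{}, the task is to find one with as few, respectively as
many, edges as possible.

Matching cuts go back to Graham~\cite{Gr70}, and Chv\'atal~\cite{Ch84} showed
that \mc{} is \NP-complete. Much recent work concerns $P_r$-free graphs, that is,
graphs with no induced path on $r$ vertices. Polynomial-time algorithms for \mc{}
were found for $r=4$ by Bonsma~\cite{Bo09}, for $r=5$ by Feghali~\cite{Fe23}, and
for $r=6$ by Lucke, Paulusma and Ries~\cite{LPR22}. The two optimisation problems
were introduced in~\cite{LLPR23,LPR24}. Table~\ref{tab:overview} lists the best
bounds on $r$ that we are aware of.

\begin{table}[ht]
\centering
\begin{tabular}{|l|ccc|}
\hline
 & & \textsc{Minimum} & \textsc{Maximum}\\
 & \mc & \mc & \mc\\
\hline
polynomial & $\mathbf{r\leq 8}$ \cite{LMO25} & $\mathbf{r\leq 8}$ \cite{LMO25}
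           & $r\leq 6$ \cite{LPR24}\\
\NP-hard   & $r\geq 14$ \cite{LL23} & $r\geq 11$ \cite{LMO25}
           & $r\geq 7$ \cite{LPR24}\\
\hline
\end{tabular}
\caption{Matching cut problems on $P_r$-free graphs. The bold entries receive a
new proof in this paper.}
\label{tab:overview}
\end{table}

Our subject is the main theorem of Lucke, Marchand and Olbrich~\cite{LMO25}: \minmc,
and hence \mc, has a polynomial-time algorithm on $P_8$-free graphs. Their proof is
the only one we know of. It applies the domination theorem of Camby and
Schaudt~\cite{CS16} twice and then grows a partial red-blue colouring of the graph.
This takes five propagation rules, several subroutines for special partial
colourings, and a long case analysis with two nested recursions and up to
$O(n^{26})$ branches.

We reprove the theorem (Theorem~\ref{t-p8}) by looking at a fixed optimal cut and
reconstructing only \emph{one} of its sides. Both sides of an optimal cut are
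connected. From this we deduce that one side contains a set of at most ten
vertices, a \emph{seed}, which forces all of that side except for an independent
set (Lemma~\ref{l-seed}). The algorithm tries every candidate for the seed and for
its neighbours across the cut, and solves one \twosat{} instance for each of these
$O(n^{20})$ choices. The algorithm for \twosat{} is the only result we use without
proof. The extension to $(sP_2+P_8)$-free graphs, also due to~\cite{LMO25}, follows
in a few lines (Corollary~\ref{c-sp2}). The results of~\cite{LMO25} for other graph
classes are not treated here.

Several of our ingredients are known. Rule R1 below is one of the propagation rules
of Le and Le~\cite{LL19}, who also used \twosat{} to complete a partial colouring.
Rule R2 is the triangle rule of~\cite{LMO25}. The aim of leaving only an independent
set undecided, and the way to handle an extra $P_2$, come from~\cite{LPR24}. The
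connectivity of the two sides is folklore. It is used in~\cite{LMO25}, as is the idea
of joining a red and a blue path across a cut edge to obtain an induced $P_8$. Our
contribution is Lemma~\ref{l-seed}, together with the observation that a small seed
on one side is enough to solve the problem.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G=(V,E)$ is a finite simple graph with $n\geq 2$ vertices. We assume
that $G$ is connected. (A disconnected graph has the empty matching cut. If empty
cuts are not allowed, one solves each component and takes the best answer.)
For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour
in~$X$, let $N[X]=X\cup N(X)$, and let $\delta(X)$ be the set of edges with exactly
one end in~$X$. The subgraph induced by $X$ is $G[X]$. A graph is \emph{$H$-free} if
none of its induced subgraphs is isomorphic to~$H$. We write $sP_2+P_8$ for the
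disjoint union of $s$ edges and a path on eight vertices.

In \twosat{} we are given a conjunction of clauses, each with at most two literals.

\begin{theorem}[\cite{APT79}]\label{t-2sat}
Given an instance of \twosat, one can find a satisfying assignment, or decide that
there is none, in linear time.
\end{theorem}

\noindent
A \emph{red-blue colouring} is a partition $(R,B)$ of $V$ into a non-empty set $R$ of
red vertices and a non-empty set $B$ of blue vertices. Its \emph{value} is
$|\delta(R)|$. It is \emph{valid} if no vertex has two neighbours of the opposite
colour, that is, if $\delta(R)$ is a matching cut. It is \emph{minimum} if it has the
least value among all valid colourings.

\begin{observation}\label{o-conn}
If $(R,B)$ is a minimum colouring of $G$, then $G[R]$ and $G[B]$ are connected.
\end{observation}

\begin{proof}
Suppose that $C\neq R$ is the vertex set of a component of $G[R]$. Then $\delta(R)$
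is the disjoint union of $\delta(C)$ and $\delta(R\setminus C)$, and both are
non-empty because $G$ is connected. So $\delta(C)$ is a smaller matching cut, a
contradiction. The same argument applies to~$B$.
\end{proof}

\noindent
The \emph{closure} $\cl(A)$ of a set $A\subseteq V$ is obtained by starting with
$X=A$ and applying the following two rules for as long as possible.
\begin{description}
\item[R1] If $v\notin X$ has two neighbours in $X$, add $v$ to $X$.
\item[R2] If $v\notin X$ lies in a triangle that meets $X$, add $v$ to $X$.
\end{description}
A rule that applies to $v$ stays applicable until $v$ is added, so the order of the
steps does not matter. We can compute $\cl(A)$ in $O(n^3)$ time by scanning, once for
each vertex that enters $X$, its neighbours and the pairs of its neighbours.

In a valid colouring $(R,B)$, a vertex with two red neighbours is red, and every
triangle is monochromatic. Hence $A\subseteq R$ implies $\cl(A)\subseteq R$. For a
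non-empty set $S\subseteq R$ we put
\[
  X_S=\cl\bigl(N[S]\cap R\bigr)\subseteq R ,
\]
and we call $S$ a \emph{seed} of $(R,B)$ if $R\setminus X_S$ is an independent set.

The next two lemmas do not assume that $G$ is $P_8$-free. The first shows that small
seeds are all we need.

\begin{lemma}\label{l-alg}
Let $c\geq 1$ be fixed and let $G$ have minimum degree at least~$2$. In
$O(n^{2c+3})$ time we can compute a list of valid colourings of $G$ with the
following property. If a valid colouring $(R,B)$ has a seed of size at most~$c$, then
the list contains a colouring of value at most $|\delta(R)|$.
\end{lemma}

\begin{proof}
We branch over all $O(n^{2c})$ pairs of disjoint non-empty sets $S,T\subseteq V$,
each of size at most~$c$. We compute $X=\cl(N[S]\setminus T)$ and discard the branch
if $X$ meets~$T$. Let $Z$ be the set of vertices in $N(X)\setminus T$ that have
degree~$2$ in $G$. We colour $X$ red and $V\setminus(X\cup Z)$ blue. Both colours
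occur, since $S$ is red and $T$ is blue.

It remains to colour $Z$, and we use one Boolean variable for each of its vertices.
A colouring is valid if and only if no path $u\,v\,w$, induced or not, is coloured
red-blue-red or blue-red-blue. Such a path has at most two vertices in $Z$: if
$v\in Z$, then $u$ and $w$ are its only neighbours, so one of them is in~$X$. Thus
each forbidden pattern either disagrees with the colours already fixed or is excluded
by a clause with at most two literals (possibly the empty clause). This gives an
instance of \twosat{} with $O(n^3)$ clauses, which we solve by Theorem~\ref{t-2sat}.
If it has a solution, we add the resulting valid colouring to the list. The branch
takes $O(n^3)$ time.

The colouring we add has value at most $|\delta(X)|$. Indeed, move the red vertices
of $Z$ into $X$ one at a time. Each has degree~$2$ and a neighbour in $X$, so no move
increases the size of the cut.

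Now let $(R,B)$ be a valid colouring with a seed $S$ of size at most~$c$. Let $T$ be
the set of blue neighbours of $S$ or, if there are none, a set consisting of any one
blue vertex. Then $1\leq |T|\leq c$. In the branch $(S,T)$ we have $X=X_S\subseteq R$,
so this branch is not discarded. A vertex $z\in R\setminus X$ has no neighbour in
$R\setminus X$ since $S$ is a seed, at most one in $X$ by R1, and at most one in $B$
by validity. As its degree is at least~$2$, it has exactly one neighbour in $X$,
exactly one in $B$, and no other. It follows that $R\setminus X\subseteq Z$ and
$|\delta(R)|=|\delta(X)|$. So $(R,B)$ is a solution of the \twosat{} instance, and
this branch contributes a colouring of value at most $|\delta(X)|=|\delta(R)|$.
\end{proof}

\noindent
The second lemma turns a set that is not a seed into an induced path.

\begin{lemma}\label{l-path}
Let $(R,B)$ be a valid colouring with $G[R]$ connected, and let
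$\varnothing\neq S_0\subseteq S\subseteq R$. If $S$ is not a seed, then there is an
induced red path $v_1\dots v_k$ with $k\geq 4$ that meets $S_0$ exactly in $v_1$ and
whose last three vertices are not in~$S$.
\end{lemma}

\begin{proof}
Since $S$ is not a seed, $R\setminus X_S$ contains an edge. As $G[R]$ is connected,
some red path starts in $S_0$ and has its last two vertices outside~$X_S$. Let
$v_1\dots v_k$ be a shortest such path. Neither $v_{k-1}$ nor $v_k$ lies in $N[S]$, so
$k\geq 4$ and $v_{k-2},v_{k-1},v_k\notin S$. By minimality, $v_1$ is the only vertex
of the path in~$S_0$.

Also by minimality, $v_{k-2}\in X_S$, as otherwise we could delete~$v_k$. Hence
$v_{k-2}v_k$ is not an edge, by R2. Any other chord $v_iv_j$ with $i<j$ would give a
shorter path of the required kind, namely $v_1\dots v_i\,v_j\dots v_k$ if $j<k$, and
$v_1\dots v_i\,v_k\,v_{k-1}$ if $j=k$ and $i\leq k-3$. So the path is induced.
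\end{proof}

\section{Polynomial-Time Results}
\label{sec:poly}

The following lemma is the only step of the proof that uses $P_8$-freeness.

\begin{lemma}\label{l-seed}
Let $G$ be $P_8$-free and let $(R,B)$ be a valid colouring with $G[R]$ and $G[B]$
connected. Then $(R,B)$ or $(B,R)$ has a seed of size at most~$10$.
\end{lemma}

\begin{proof}
An \emph{arm} of a vertex $v$ is a monochromatic induced $P_4$ with $v$ as an end.
Suppose first that some vertex $v$ has no arm. Exchanging the colours if necessary,
we may assume that $v$ is red. Then $\{v\}$ is a seed, since otherwise
Lemma~\ref{l-path} with $S_0=S=\{v\}$ would give an arm of~$v$.

So assume that every vertex has an arm. Let $b_1$ be a blue vertex with a red
neighbour, and let $P=b_1\,b_2\,b_3\,b_4$ be an arm of~$b_1$. Let $T$ consist of the
vertices of $P$, of one arm of $b_2$, and of one arm of~$b_3$. Then $T$ is blue and
$|T|\leq 10$. As $P$ is also an arm of $b_4$, every vertex of $P$ has an arm
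inside~$T$. Put
\[
  S_0=N(V(P))\cap R \qquad\text{and}\qquad S=N(T)\cap R .
\]
Then $\varnothing\neq S_0\subseteq S$, and $|S|\leq |T|\leq 10$ because the colouring
is valid.

Suppose that $S$ is not a seed, and let $v_1\dots v_k$ be the path given by
Lemma~\ref{l-path}. Since $v_1\in S_0$, the vertex $v_1$ has a neighbour $b$ on $P$,
and $b$ is its only blue neighbour. There are two cases, shown in Figure~\ref{f-p8}.
\begin{itemize}
\item If $k=4$, then $v_2,v_3,v_4\notin S$, so these vertices have no neighbour
in~$T$. Hence $v_4\,v_3\,v_2\,v_1$, followed by an arm of $b$ inside $T$, is an
induced~$P_8$.
\item If $k\geq 5$, then $v_2,\dots,v_5\notin S_0$, so these vertices have no
neighbour on~$P$. Every vertex of $P$ is an end of a three-vertex subpath of~$P$.
Hence $v_5\,v_4\,v_3\,v_2\,v_1$, followed by such a subpath starting at $b$, is an
induced~$P_8$.
\end{itemize}
Both cases are impossible, so $S$ is a seed.
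\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
  \foreach \i in {1,...,4}{
    \node[rvertex,label=above:$v_{\i}$] (v\i) at (\i,1){};}
  \node[bvertex,label=above:$b_1$] (b1) at (0,0){};
  \node[bvertex,label=below:$b$]   (b2) at (1,0){};
  \node[bvertex,label=above:$b_3$] (b3) at (2,0){};
  \node[bvertex,label=above:$b_4$] (b4) at (3,0){};
  \node[bvertex] (a1) at (2,-0.8){};
  \node[bvertex] (a2) at (3,-0.8){};
  \node[bvertex] (a3) at (4,-0.8){};
  \draw[gedge] (b1)--(b2)--(b3)--(b4);
  \draw[tedge] (v4)--(v3)--(v2)--(v1)--(b2)--(a1)--(a2)--(a3);
\end{scope}
\begin{scope}[shift={(6.5,0)}]
  \foreach \i in {1,...,5}{
    \node[rvertex,label=above:$v_{\i}$] (w\i) at (\i,1){};}
  \node[bvertex,label=above:$b_1$] (c1) at (0,0){};
  \node[bvertex,label=below:$b$]   (c2) at (1,0){};
  \node[bvertex,label=above:$b_3$] (c3) at (2,0){};
  \node[bvertex,label=above:$b_4$] (c4) at (3,0){};
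  \draw[gedge] (c1)--(c2);
  \draw[tedge] (w5)--(w4)--(w3)--(w2)--(w1)--(c2)--(c3)--(c4);
\end{scope}
\end{tikzpicture}
\caption{The induced $P_8$ (thick) in the proof of Lemma~\ref{l-seed} when $b=b_2$,
for $k=4$ (left) and $k\geq 5$ (right). The arm of $b$ on the left may share further
vertices with~$P$.}
\label{f-p8}
\end{figure}

\begin{theorem}\label{t-p8}
Given a $P_8$-free graph, one can find a minimum matching cut, or decide that there
is no matching cut, in $O(n^{23})$ time.
\end{theorem}

\begin{proof}
If $G$ has a vertex of degree~$1$, its edge is a matching cut, and this cut is
minimum because $G$ is connected. Otherwise we apply Lemma~\ref{l-alg} with $c=10$.
We return the cut given by a colouring of least value in the list, or report that
there is no matching cut if the list is empty.

Every colouring in the list is valid. Conversely, suppose that $G$ has a matching
cut, and take a minimum colouring. By Observation~\ref{o-conn} and
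Lemma~\ref{l-seed}, it has a seed of size at most~$10$, possibly after exchanging the
colours. By Lemma~\ref{l-alg}, the list then contains a minimum colouring.
\end{proof}

\begin{corollary}\label{c-sp2}
For every fixed $s\geq 0$, there is a polynomial-time algorithm for \minmc{} on
$(sP_2+P_8)$-free graphs.
\end{corollary}

\begin{proof}
We use the same algorithm with $c=2s+10$. It suffices to show that every minimum
colouring $(R,B)$ has a seed of size at most $c$, up to exchanging the colours. We
have seen this when $G$ is $P_8$-free. Otherwise, let $t$ be the largest integer such
that some set $D\subseteq V$ induces $tP_2+P_8$. Then $t<s$, so $|D|\leq c$, and
$V\setminus N[D]$ is independent by the choice of~$t$. Let $S$ consist of the red
vertices of $D$ and the red neighbours of the blue vertices of~$D$. If there are
none, let $S$ consist of any one red vertex. Then $|S|\leq |D|\leq c$, and every red
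vertex of $N[D]$ lies in $N[S]$. Hence $R\setminus X_S\subseteq V\setminus N[D]$, and
$S$ is a seed.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We derived the theorem of~\cite{LMO25} on $P_8$-free graphs from one structural fact:
a matching cut with connected sides has a seed of bounded size. Minimality of the cut
is what guarantees connected sides. Maximum cuts offer no such guarantee, and indeed
\maxmc{} is \NP-hard already on $P_7$-free graphs~\cite{LPR24}.

As far as we know, the complexity of \minmc{} on $P_9$-free and on $P_{10}$-free
graphs is still open. Lemma~\ref{l-seed} does not extend to these classes, whatever
constant replaces~$10$. To see this, take two copies of a star with $t$ leaves,
subdivide every edge twice, and join the two centres. This tree is $P_9$-free. If one
copy is red and the other is blue, then a seed must meet each of the $t$ legs of its
copy. The problem is of course trivial on trees, so it would be interesting to know
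whether a stronger closure operation gives seeds of bounded size in $P_9$-free graphs.

\end{document}
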